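\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{m^{-\omega(1)}}

\title{Disjoint cliques are the hardest graphs to colour from random lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(G)$ be the probability that a graph $G$ can be properly coloured when its vertices receive independent uniformly random $k$-subsets of $\{1,\ldots,m\}$ as lists. For fixed $k$, Hefetz and Krivelevich proved that $P(G)\to1$ for every $n$-vertex graph of maximum degree $\Delta$, provided that $m\gg n^{1/k^2}\Delta^{1/k}$ and $m\geq 3k^2\Delta$. For every sufficiently large fixed $k$ and all large $m$, we prove the exact inequality
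$$P(G)\geq P(K_{\Delta+1})^{n/(\Delta+1)}$$
whenever $P(K_{\Delta+1})\geq 1/m$. It holds for every $n$, and for $\Delta\geq k$ the only extremal graphs are the disjoint unions of copies of $K_{\Delta+1}$. Consequently, all graphs of maximum degree $\Delta$ are asymptotically almost surely colourable if and only if disjoint cliques are, with the same list size and the same number of colours.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $k\leq m$ be positive integers. In a \emph{random $(k,m)$-list-assignment}, the vertices $v$ of $G$ receive independent uniformly random $k$-subsets $L(v)$ of $\{1,\ldots,m\}$. The graph is \emph{$L$-colourable} if it has a proper colouring in which every vertex takes a colour from its own list. We write $P(G)=P_{k,m}(G)$ for the probability of this event. An $n$-vertex graph is asymptotically almost surely (a.a.s.) \emph{$(k,m)$-colourable} if $P(G)\to1$ as $n\to\infty$.

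This model goes back to Krivelevich and Nachmias~\cite{KN}, who analysed powers of cycles. It reappeared in algorithm design as palette sparsification. Assadi, Chen and Khanna~\cite{ACK} showed that lists of size $O(\log n)$ from $\Delta+1$ colours suffice for every graph of maximum degree $\Delta$, and Kahn and Kenney~\cite{KK} reduced the size to $(1+o(1))\log n$. Alon and Assadi~\cite{AA} showed that size $O_{\delta}(\sqrt{\log n})$ suffices when there are $(1+\delta)\Delta$ colours. For lists of constant size, Hefetz and Krivelevich confirmed a conjecture of Casselgren~\cite{Cas} in the following form.

\begin{theorem}[\cite{HK}] \label{th::HK}
Fix $k\geq3$. If $m\gg n^{1/k^2}\Delta^{1/k}$ and $m\geq3k^2\Delta$, then every $n$-vertex graph of maximum degree $\Delta$ is a.a.s. $(k,m)$-colourable.
\end{theorem}

The benchmark for these general results is the graph $G(n,\Delta)$, formed by $\lfloor n/(\Delta+1)\rfloor$ disjoint copies of $K_{\Delta+1}$ together with isolated vertices. Each result matches it up to some loss in $k$ or in $m$. Our main result is that no loss is needed, even in the probability of success.

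\begin{thm} \label{th::exact}
There is a constant $k_0$ such that for every $k\geq k_0$ the following holds for all $m\geq m_0(k)$. If $P(K_{\Delta+1})\geq1/m$, then every $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies
\begin{equation} \label{eq::main}
P(G)\geq P(K_{\Delta+1})^{n/(\Delta+1)}.
\end{equation}
For $\Delta\geq k$, equality holds only if $G$ is a disjoint union of copies of $K_{\Delta+1}$.
\end{thm}

The two sufficient conditions of Theorem~\ref{th::HK} can therefore be replaced by one condition which is also necessary.

\begin{thm} \label{th::iff}
Fix $k\geq k_0$, and let $m\geq k$ and $\Delta<n$ be arbitrary functions of $n$. Every $n$-vertex graph of maximum degree at most $\Delta$ is a.a.s. $(k,m)$-colourable if and only if $G(n,\Delta)$ is.
\end{thm}

\begin{remark}
Colouring a clique means finding distinct representatives for its lists, which is the problem underlying cuckoo hashing. For $k\geq3$ there is an explicit constant $c_k<1$ such that $P(K_{\Delta+1})$ drops from $1-o(1)$ to $o(1)$ as $\Delta/m$ passes $c_k$; see~\cite{DGMMPR,FP,FM}. Theorems~\ref{th::exact} and~\ref{th::iff} require no gap between $\Delta/m$ and $c_k$, and apply inside the critical window. In particular, if $\Delta+1$ divides $n$ and $m\geq m_0$, then the minimum of $P(G)$ is always within $1/m$ of $P(K_{\Delta+1})^{n/(\Delta+1)}$.

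Any estimate for one clique now transfers to all graphs. For instance, if $\Delta\leq(1-e^{-k/10})m$, then Hall's theorem and a union bound give
$$1-P(K_{\Delta+1})\leq\sum_{j=k}^{\Delta}\binom{\Delta+1}{j+1}\binom mj\Big(\frac jm\Big)^{k(j+1)}=O\big(\Delta^{k+1}m^{-k^2}\big).$$
For large $k$, this already replaces the factor $3k^2$ in Theorem~\ref{th::HK} by $1+2e^{-k/10}$.
\end{remark}

\begin{remark}
For $k=1$, inequality~\eqref{eq::main} says that cliques minimise the normalised number of proper colourings. This is a theorem of Csikv\'ari (see~\cite{Zhao}), which Lee and Seo~\cite{LS} extended to all antiferromagnetic models. For $k\geq2$ one list-assignment may admit many colourings, so $P(G)$ no longer counts colourings, and our proof is unrelated to theirs. We expect~\eqref{eq::main} to hold for all $k$, $m$ and $\Delta$, but we do not prove this, and our $k_0$ is very large.
\end{remark}

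For small $k$, we can treat the range of Theorem~\ref{th::HK}.

\begin{proposition} \label{prop::small}
Fix $k\geq3$, and let $m\geq3k^2\Delta$ be sufficiently large. Every $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies $P(G)\geq P(K_{\Delta+1})^{(1+o(1))n/(\Delta+1)}$, and it satisfies~\eqref{eq::main} if $k\geq5$.
\end{proposition}

A clique fails for two main reasons: $k+1$ vertices have the same list, or too many colours occur in too few lists. We condition the lists to avoid both obstructions in $G$, and we compare the relative entropy of this conditioning with that for disjoint cliques. The delicate point is that a dense part of $G$ may differ from $K_{\Delta+1}$ in a single edge. We show that such a part still gains a small fraction of a colour on average, and we convert this gain into entropy by resampling some list entries which affect nothing else. The division into sparse and dense parts, and the use of repeated colours and Hall's theorem in the latter, follow~\cite{Reed,ACK,KK}. Dangerous edges and the union bound over small obstructions are adapted from~\cite{HK}.

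Section~\ref{sec::main} proves our results, assuming three lemmas about a single clique, which are proved in Section~\ref{sec::clique}. From now on, asymptotic notation refers to $m\to\infty$ with $k$ fixed, and is uniform in everything else. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $\negl$. Logarithms are natural, and inessential rounding is ignored.

\section{Proofs of the main results} \label{sec::main}

If $\Delta<k$, then greedy colouring always succeeds. If $\Delta\geq m$, then $P(K_{\Delta+1})=0$. We thus assume that $k\leq\Delta<m$ and that $p:=P(K_{\Delta+1})\geq1/m$.

As $P$ is multiplicative over components, it suffices to prove strict inequality in~\eqref{eq::main} for connected $G\neq K_{\Delta+1}$. If $G$ is not $\Delta$-regular, take two copies of it and join the two copies of every vertex of degree below $\Delta$. This does not increase $P(G)^{1/|V(G)|}$, and the new graph is connected and is not $K_{\Delta+1}$. By repeating this step, we may assume that \emph{$G$ is connected, $\Delta$-regular and not complete}. In particular, every neighbourhood spans a non-edge. Set
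$$\kappa=\lfloor k^{1/100}\rfloor,\qquad \eps=\kappa^{-20},\qquad \eta=\eps^4,\qquad \theta=e^{-\sqrt\kappa},\qquad q=\frac1{k+1}\binom{\Delta}{k}\binom mk^{-k}.$$
For large $k$, the constant $\theta$ is smaller than any given power of $1/k$. Also, $q=\Theta(\Delta^km^{-k^2})$. A copy of $K_{k+1}$ is \emph{monochromatic} if all its lists are equal.

\subsection{Tools}

A graph of maximum degree $d$ has at most $(ed)^{u-1}$ subtrees with $u$ vertices which contain a given vertex~\cite{BFM}. Besides the Chernoff and bounded differences inequalities, we use the following consequence of Talagrand's inequality (see~\cite{MR}). Let $Y$ be a non-negative integer function of independent variables, and let $c$ be a constant. Suppose that changing one variable changes $Y$ by at most $c$, and that $Y\geq y$ can always be certified by at most $cy$ variables. If $\EE Y\leq M$ and $M\to\infty$, then $\PP(|Y-\EE Y|>M^{2/3})\leq e^{-\Omega(M^{1/3})}$.

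Our first lemma, a form of Fano's inequality, allows us to leave a few vertices uncoloured, however large $n$ is. We write $\KL$ for relative entropy and $\mu$ for the uniform distribution.

\begin{lemma} \label{lem::fano}
Let $L$ be a list-assignment with distribution $\nu$. Suppose that $G$ has a proper partial $L$-colouring in which the expected number of uncoloured vertices is at most $\beta n$, where $\beta\leq1$. Then
$$-\log P(G)\leq\KL(\nu\|\mu)+\beta n\log(em^k/\beta).$$
\end{lemma}

\begin{proof}
Extend the partial colouring greedily to a proper $m$-colouring, and alter the lists of the uncoloured vertices so that they contain their new colours. The resulting assignment $L'$ is colourable, so its entropy satisfies $H(L')\leq\log P(G)+n\log\binom mk$. With $\beta_v=\PP(L(v)\neq L'(v))$, we have
$$H(L)-H(L')\leq\sum_vH(L(v)\mid L'(v))\leq\sum_v\beta_v\log(em^k/\beta_v)\leq\beta n\log(em^k/\beta).$$
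Finally, $H(L)=n\log\binom mk-\KL(\nu\|\mu)$.
\end{proof}

We generate the lists using additional randomness. This is harmless in Lemma~\ref{lem::fano}, since forgetting it cannot increase relative entropy. The \emph{record} of a vertex $v$ consists of a uniformly random sequence of distinct colours $\ell_1(v),\ldots,\ell_{k+1}(v)$, called \emph{entries}, and a fair coin. Let $L^+(v)$ be the set of entries. The list $L(v)$ is obtained from it by deleting $\ell_{k+1}(v)$ on heads and $\ell_k(v)$ on tails.

\subsection{The deficiency of a clique} \label{sec::def}

Suppose that $\Delta>m/2$, and let $r=m-\Delta-1$. Consider a set $\hat C$ of $\Delta+1$ vertices with independent records, and fix $C^0\subseteq\hat C$ of size $m/5$. Put $A(v)=\{\ell_1(v),\ldots,\ell_\kappa(v)\}$. For a set $T$ of colours, let $\partial T=\{v\in\hat C:L(v)\cap T\neq\emptyset\}$. The \emph{deficiency} is
$$D=\max\{|T|-|\partial T|:|T|\leq\theta m\}\geq0.$$
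Deleting a vertex increases $D$ by $0$ or $1$. If the lists have distinct representatives, then $D\leq r$. Write
$$g_j=\mu(D=j),\qquad\pi_j=\mu(D\leq j),\qquad\lambda_j=-\log\pi_j,\qquad\lambda=\lambda_r.$$
Thus $\pi_r\geq p\geq1/m$. When $\Delta\leq m/2$, we simply put $\lambda=0$.

A vertex $v\in C^0$ is \emph{private} for $c\in T$ if $c\in A(v)$ and $L^+(v)\cap T=\{c\}$. The set $T$ is \emph{weak} if each of its colours has at most one private vertex. Let $T_0$ be the union of all weak sets of size at most $\theta m$; deleting vertices from $C^0$ can only enlarge it. A vertex $v\in\hat C\setminus C^0$ is a \emph{switch} if $L^+(v)\cap T_0=\{\ell_k(v)\}$ and $\ell_k(v)$ is an entry of no other vertex of $\hat C$. Neither $T_0$ nor the set of switches depends on the coins.

\begin{lemma} \label{lem::typical}
Whenever $|T_0|\leq\theta m$, turning the coin of a switch from tails to heads decreases $D$ by exactly $1$. Moreover, the following hold w.v.h.p.
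\begin{enumerate}
\item[$(a)$] $|T_0|\leq\theta m$, even if any set of at most $\theta m$ vertices is first deleted from $C^0$.
\item[$(b)$] Every $T$ with $\theta m\leq|T|\leq0.03m$ meets $A(v)$ for at least $2|T|$ vertices $v\in C^0$.
\item[$(c)$] Given a set $C$ of at most $2m$ vertices with independent records, for every $T$ with $\theta m\leq|T|\leq0.995m$, at most $|T|/2$ vertices $v\in C$ satisfy $|A(v)\cap T|\geq0.999\kappa$.
\item[$(d)$] There are at least $e^{-2k}m$ switches, and the number of them showing heads is within $m^{0.55}$ of half their number.
\end{enumerate}
\end{lemma}

The switches give $D$ a binomial component. For $Y\sim\mathrm{Bin}(N,1/2)$ with $N=\Theta(m)$, comparing consecutive binomial coefficients gives
\begin{equation} \label{eq::bin}
\PP(Y=y+i)=(1+o(1))\PP(Y=y)\quad\text{if }|y-N/2|\leq N^{0.6}\text{ and }|i|\leq2m^{0.1}.
\end{equation}
For other values of $y$, both probabilities are $\negl$. This leads to the next lemma.

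\begin{lemma} \label{lem::smooth}
Condition on arbitrary records for at most $m^{0.1}$ vertices of $\hat C$. For all $j$ and all $|i|\leq m^{0.1}$, the conditional probability that $D=j+i$ is $(1+o(1))g_j\pm\negl$.
\end{lemma}

\begin{lemma} \label{lem::rates}
If $\Delta>m/2$ and $0\leq h\leq m$, then
$$\frac{g_r}{\pi_r}\geq\frac{k\lambda}m-\negl\qquad\text{and}\qquad\lambda_{r+h}\leq\frac{\lambda}{1+kh/m}+\negl.$$
Whether or not $\Delta>m/2$, we have $-\log p\geq(1-m^{-10})(\lambda+(\Delta+1)q)$.
\end{lemma}

\subsection{Near-cliques and the conditioned lists}

We use the following version of the standard sparse--dense decomposition~\cite{Reed,ACK}.

\begin{lemma}
If $\Delta>m/2$, then $G$ has disjoint vertex sets, called \emph{near-cliques}, with the following properties. The neighbourhood of any vertex outside their union spans at least $\eps^3\Delta^2$ non-edges. Every near-clique $C$ has size $(1\pm\eps)\Delta$. Every $v\in C$ has at most $2\eps\Delta$ neighbours outside $C$ and at most $2\eps\Delta$ non-neighbours in $C$. Every $u\notin C$ has at least $\eps|C|/2$ non-neighbours in $C$.
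\end{lemma}

\begin{proof}
For every $v$ whose neighbourhood spans fewer than $\eps^3\Delta^2$ non-edges, let $C_v=\{u:|N(u)\cap N(v)|\geq(1-\eps)\Delta\}$. By regularity, at most $3\eps^3\Delta^2$ edges leave $N(v)$. Every vertex of $C_v\triangle N(v)$ meets at least $\eps\Delta$ of them, so $|C_v\triangle N(v)|\leq6\eps^2\Delta$. Hence $C_v$ satisfies the stated size and degree conditions.

If $C_v$ meets $C_{v'}$, then $|N(v)\cap N(v')|\geq\Delta/2$. Between this intersection and $N(v')\setminus N(v)$ there are at most $3\eps^3\Delta^2$ edges and $\eps^3\Delta^2$ non-edges. So $|N(v')\setminus N(v)|\leq8\eps^3\Delta$, and $v'\in C_v$. A maximal disjoint family of the sets $C_v$ is therefore as required.
\end{proof}

If $\Delta\leq m/2$, we take no near-cliques. Vertices in near-cliques are \emph{dense}, and the others are \emph{sparse}. Neighbours of $v\in C$ outside $C$ are \emph{external}. For a near-clique $C$, let $a$ be the average degree of the complement of $G[C]$, and let $x_u=|N(u)\cap C|/|C|$ for $u\notin C$. Put
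$$s=\sum_{u\notin C}x_u,\qquad w=a+\sum_{u\notin C}x_u(1-x_u).$$
The parameter $w$ measures how far $C$ is from being a component $K_{\Delta+1}$. We add the subscript $C$ to such quantities when needed. Since $s$ is the average external degree, and $C$ is not such a component,
\begin{equation} \label{eq::w}
\Delta+1-|C|=s-a,\qquad s\leq\min\{2w/\eps,\,2\eps\Delta\},\qquad\frac1{3m}\leq w\leq4\eps m.
\end{equation}
A vertex $u\notin C$ is a \emph{hub} of $C$ if $x_u\geq\kappa^{-10}$. There are at most $\kappa^{10}s$ hubs, and all of them are sparse.

Fix disjoint sets $C^0,C^1\subseteq C$ of size $m/5$ such that $C^1$ spans at least $am/250$ non-edges and contains at least $(1-x_u)m/6$ non-neighbours of each hub $u$. A random choice has the first property with probability at least $1/60$, and the second w.v.h.p. Next, fix a set $\hat C\supseteq C^0\cup C^1$ of size $\Delta+1$, either by taking a subset of $C$ or by adding at most $s$ \emph{dummy} vertices to $C$. Dummy vertices have records but no edges. The definitions of Section~\ref{sec::def} now apply to $C$. Call $C$ \emph{narrow} if $w\leq m^{0.01}$ and \emph{wide} otherwise. Put $r_C=r$ in the former case and $r_C=r+\lfloor w/2\rfloor$ in the latter.

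Under $\mu$ all records are independent, and every sparse vertex also has an independent uniform time $\tau_v\in[0,1]$. The \emph{initial data} are the times and the first $k/2$ entries of the sparse vertices. A \emph{block} is either the rest of the record of one sparse vertex, or all the records of one set $C\cup\hat C$. Let $\rho$ be $\mu$ conditioned on $D_C\leq r_C$ for every $C$.

Define $\nu$ as follows. Draw the initial data from $\mu$. Then draw the blocks in a fixed order, each from its distribution under $\rho$, conditioned on not completing a monochromatic $K_{k+1}$ in $G$. The event excluded at block $b$ requires two neighbours to receive the same list, so its probability $h_b$ is $O(m^{3-k/2})$, whatever the past. We have
\begin{equation} \label{eq::density}
\frac{d\nu}{d\rho}=\prod_b(1-h_b)^{-1}\quad\text{on the support of }\nu.
\end{equation}

We need our estimates both under $\nu$ and under a further conditioning. \emph{In what follows, $(\PP,\PP_0)$ denotes either $(\nu,\rho)$, or these two measures conditioned on $D_C=r$ for one narrow near-clique $C$. The second option is allowed only if $g_r\geq m^{-3k^2}$.} In that case, Lemma~\ref{lem::smooth} shows that the event excluded at the block of $C$ has probability at most $m^{-20}$ even given $D_C=r$. Thus
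\begin{equation} \label{eq::boundary}
\nu(D_C=r)=(1\pm m^{-20})g_r/\pi_r.
\end{equation}
Under either option, an event $E$ determined by the initial data and $j$ blocks therefore satisfies
\begin{equation} \label{eq::transfer}
\PP(E)\leq(1+m^{-20})^{j+2}\,\PP_0(E).
\end{equation}
In particular, an event concerning the initial data and one block which holds w.v.h.p. under $\mu$ also does so under $\PP$.

\begin{lemma} \label{lem::resample}
Let $U$ be a non-empty set of vertices, and let $E$ be determined by the initial data and at most $m^{10}|U|$ blocks. Suppose that $E$ has $\mu$-probability at most $\beta$, given any records of the dense and dummy vertices outside $U$. Then $\PP(E)\leq5^{|U|}\beta$.
\end{lemma}

\begin{proof}
The measure $\PP_0$ is $\mu$ conditioned on independent events $D_C\in J_C$, each of probability at least $m^{-3k^2}$. Let $u=|U\cap\hat C|$. The event $D_C\in J_C$ implies the event $E_C$ that the deficiency of $\hat C\setminus U$ lies in $J_C+[0,u]$. In turn, $E_C$ implies $D_C\in J_C+[-u,u]$. Hence $\mu(E_C)\leq4^u\mu(D_C\in J_C)$; this follows from Lemma~\ref{lem::smooth} if $u\leq m^{0.1}$, and is trivial otherwise. Since $\mu(E\cap\bigcap_CE_C)\leq\beta\prod_C\mu(E_C)$, we get $\PP_0(E)\leq4^{|U|}\beta$. Now apply~\eqref{eq::transfer}.
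\end{proof}

\subsection{A first colouring and its exceptional vertices}

We use the initial data to define a proper partial colouring $\phi$ of the sparse vertices. A colour is \emph{free} at $v$ if no neighbour currently has it. Let $f(\tau)=\max\{\eta,(1-\tau)/3\}$. First, every sparse $v$ with $\tau_v\leq1/2$ tries $\ell_1(v)$, and keeps it if no neighbour tries the same colour. Then the uncoloured sparse vertices take turns, in increasing order of time. If at least $f(\tau_v)m$ colours are free at $v$, then it takes the first free entry among $\ell_2(v),\ldots,\ell_{k/2}(v)$, if there is one. Otherwise it stays uncoloured.

For sparse $v$, put $A(v)=\{\phi(v)\}$, or $A(v)=\emptyset$ if $v$ is uncoloured. For dense $v$, the set $A(v)$ still consists of the first $\kappa$ entries.

\begin{lemma} \label{lem::sparse}
\begin{enumerate}
\item[$(a)$] For each sparse $v$, w.v.h.p. the times and first entries guarantee that $v$ has at least $\eta m$ free colours throughout, and at least $f(\tau_v)m$ at its turn.
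\item[$(b)$] For distinct $v_1,\ldots,v_j$ and any colours $c_1,\ldots,c_j$, we have $\PP(c_i\in A(v_i)\text{ for all }i)\leq(5\kappa/m)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim of (a), we follow the usual argument from~\cite{MR}. The claim is immediate if $\Delta\leq m/2$, or if $v$ has at least $\eps^3\Delta/2$ dense neighbours. Otherwise its sparse neighbours span at least $\eps^3\Delta^2/2$ non-edges. Let $Y_1$ count the colours tried by at least two neighbours of $v$. Let $Y_2$ count those among them which some neighbour of $v$ tries and does not keep. Then
$$\EE(Y_1-Y_2)\geq\frac{\eps^3\Delta^2}2\cdot\frac1{4m}\Big(1-\frac1m\Big)^{3\Delta}\geq2\eta m.$$
Talagrand's inequality applies to both variables. So w.v.h.p. at least $\eta m$ colours are repeated in $N(v)$, which proves the claim. Also, w.v.h.p. at most $\max\{\tau_v,1/2\}m+m^{2/3}$ neighbours have time below $\max\{\tau_v,1/2\}$. This gives the second claim.

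For (b), consider sparse vertices under $\mu$, and condition on the times. A vertex $v$ receives a prescribed colour in the first step with probability at most $1/m$. At its turn, given the past, it does so with probability at most $2/(f(\tau_v)m)$, by symmetry between the free colours other than $\ell_1(v)$. The joint probability is thus at most $\prod_i(1+2/f(\tau_{v_i}))/m$. The times are independent, and $\int_0^1(1+2/f)\leq1+6\log(1/\eta)\leq\kappa$. Each dense vertex contributes an independent factor $\kappa/m$. Now apply Lemma~\ref{lem::resample}.
\end{proof}

Two vertices are \emph{linked} if they are adjacent, or lie in the same near-clique, or one lies in a near-clique and the other is a hub of it. The graph $G^*$ of links has maximum degree at most $km$, and distances refer to $G^*$ unless stated otherwise. A link $uv$ is \emph{dangerous} if $L^+(u)\cap L^+(v)\neq\emptyset$. Let $B$ be the graph of dangerous links. A link is \emph{irregular} at $C$ if it has an end in $C$ and is not an edge of $G[C]$. By~\eqref{eq::w}, there are at most $kwm$ such links.

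A \emph{knot} is a set of at most $\log^2m$ vertices, connected in $G^*$, in which every vertex has at least $\kappa/2$ entries that are also entries of other vertices of the set. Let $R$ be the union of all knots.

\begin{lemma} \label{lem::knots}
For every vertex $v$, we have $\PP(v\in R)\leq m^{-100}$. Moreover, w.v.h.p. $v$ has degree at most $\log^2m$ in $B$, and at most $\log^2m$ vertices of $R$ lie within distance $3$ of $v$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem::resample} throughout. The degree is at least $h$ with probability at most $\binom{km}h5^{h+1}(2k^2/m)^h$, which gives the degree bound.

In a union of knots with $u\leq2\log^2m$ vertices, at least $\kappa u/4$ entries repeat an earlier entry. For a given set, this has probability at most $5^u2^{(k+1)u}(2ku/m)^{\kappa u/4}\leq m^{-\kappa u/5}$. If all these knots come within distance $3$ of $v$, then the set together with $v$ is connected in the cube of $G^*$. So there are at most $m^{4u}$ choices for the set. Summing over $u$ proves the first claim. If the last claim fails, then adding knots one at a time gives such a union with $\log^2m<u\leq2\log^2m$, an event of probability $\negl$.
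\end{proof}

For a near-clique $C$, let $\Phi$ be the set of colours which $\phi$ gives to its hubs. Let $\Gamma$ be the union of $A(v)\cap A(v')$ over all non-edges $vv'$ of $G[C]$. We define a set $S(v)\subseteq L(v)$ of \emph{spare} colours as follows.
\begin{itemize}
\item For sparse $v$, it consists of the entries $\ell_i(v)$ with $k/2<i<k$ which $\phi$ gives to no neighbour. The vertex is \emph{poor} if it is uncoloured or $|S(v)|<\kappa$.
\item For $v\in C$, it consists of the colours of $A(v)\setminus(\Phi\cup\Gamma)$ which lie in $A(u)$ for no external neighbour $u$. The vertex is \emph{poor} if $|S(v)|<0.999\kappa$.
\end{itemize}
A \emph{seed} is a vertex which is poor or lies in $R$. Seeds will be allowed to use their whole lists, so their neighbours may have to change colour. Accordingly, $v$ is \emph{active} if it is a seed, or if it is sparse and $\phi(v)\in L^+(u)$ for some neighbouring seed $u$.

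Next we collect the colours on which $C$ will not rely. A vertex $v\in C\cup\hat C$ is \emph{tainted} if one of the following holds:
\begin{itemize}
\item it is a seed, or has a dangerous link to an active vertex outside $C$;
\item $L^+(v)$ meets $T_0$, and $v$ is a dummy or has a dangerous irregular link.
\end{itemize}
Let $Z_0$ be the set of all entries of tainted vertices. Let $Z_1$ be the set of colours common to the sets $A(\cdot)$ of all vertices in a configuration of one of two types:
\begin{enumerate}
\item[(i)] distinct $v,v'\in C$, and respective external neighbours $u,u'$, possibly equal, which are not hubs of $C$;
\item[(ii)] a vertex $v\in C$, an external neighbour of $v$, and a vertex linked but not adjacent to $v$.
\end{enumerate}
Put $Z=Z_0\cup Z_1$. None of these definitions involves the coins.

\begin{lemma} \label{lem::loss}
Any given vertex is w.v.h.p. linked to at most $k^8\theta m$ active vertices. For every near-clique, $\EE|Z|\leq w/10$, and w.v.h.p. $|Z|\leq w/10+m^{0.003}$ and $|Z_0|\leq k^{14}\theta m$.
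\end{lemma}

\begin{proof}
Let $v_0$ be the given vertex, or a vertex of the given near-clique. Let $\mathcal E$ be the event that all sparse vertices within distance $3$ of $v_0$ satisfy Lemma~\ref{lem::sparse}(a), and all near-cliques within that distance satisfy Lemma~\ref{lem::typical}(a) and $|\Gamma|\leq m/\kappa^2$. Under $\mu$ we have $\EE|\Gamma|\leq2\eps\kappa^2m$. So, by bounded differences, $\mathcal E$ holds w.v.h.p.

We bound upper tails by counting disjoint tuples, as in~\cite{JR}. Consider events, called \emph{witnesses}, each attached to a set of at most four vertices within distance $3$ of $v_0$, or to one dummy of its near-clique. Suppose that each set carries $O(1)$ witnesses, and that the set of an occurring witness is connected in $B$. Assign weights to the witnesses, with sum $\Lambda$. Call the weights \emph{valid} if, for any $h\leq\log^2m$ witnesses on disjoint sets, their product bounds the probability that $\mathcal E$ holds, all $h$ witnesses occur, and no edge of $B$ joins two of the sets. For valid weights, the number $Y$ of occurring witnesses satisfies
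\begin{equation} \label{eq::count}
\EE Y\leq\Lambda+\negl,\qquad\text{and w.v.h.p.}\quad Y\leq2\Lambda+m^{0.001}.
\end{equation}
Indeed, by Lemma~\ref{lem::knots}, w.v.h.p. each occurring witness meets or is joined in $B$ to only $\log^{O(1)}m$ others. If $Y$ exceeds the stated bound, then there are at least $(2\Lambda)^h$ ordered tuples as above, with $h=\log^2m$. By Markov's inequality, this has probability at most $2^{-h}$.

Call a vertex \emph{marked} if it is poor, or if it is dense or a dummy and has an entry in the set $T_0$ of its near-clique. For a path of $G^*$ with $t\in\{0,1,2\}$ edges, or a single dummy, take the witness that the path lies in $B$ and its last vertex is marked. We claim that the weights $(k^3/m)^tk^2\theta$ are valid.

Let $U$ be the vertex set of $h$ disjoint paths. Work under $\mu$, given the dense and dummy records outside $U$. For each relevant near-clique, let $T_1\supseteq T_0$ be computed from $C^0\setminus U$; we may assume that $|T_1|\leq\theta m$. For each edge, choose the positions of two equal entries, in $(k+1)^2$ ways. For each last vertex, choose the reason for being marked, in at most $k+3$ ways: it is uncoloured, it has few spare colours, or a specified entry lies in $T_0$.

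Expose the sparse entries in the order used to define $\phi$, then the remaining sparse entries, and then the other records of $U$, in order along each path. The required equalities split the entries into classes. All but the first exposed entry of a class have prescribed values, which costs $(m-k)^{-t}$ per path. At most one entry of a last vertex takes part in an equality. Each reason costs a further factor of at most $2\theta$, on account of entries not yet charged:
\begin{itemize}
\item If a specified entry lies in $T_0$, then the first exposed entry of its class lies in $T_1$.
\item On $\mathcal E$, each new entry of a sparse vertex is free with probability at least $\eta/2$. As $\eta k\geq\kappa^{20}$, either way of being poor has probability at most $\theta$.
\item For a dense last vertex, the records exposed so far prevent at most $|\Phi|+m/\kappa^2+4\eps\kappa m\leq m/\kappa$ colours from being spare, unless $\mathcal E$ fails. Later records are irrelevant, as no edge of $B$ joins two paths. The cost is at most $2^\kappa(2/\kappa)^{0.001\kappa-1}\leq\theta$.
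\end{itemize}
Lemma~\ref{lem::resample} adds a factor $5^{t+1}$ per path, and the claim follows.

An active vertex is poor, or is joined in $B$ to a poor vertex, or is within distance $1$ of $R$ in $B$. The corresponding paths starting at vertices linked to $v_0$ have total weight at most $2k^7\theta m$. So~\eqref{eq::count} and Lemma~\ref{lem::knots} give the first assertion.

Consider a tainted vertex of $C$ which is not within distance $2$ of $R$ in $B$. It lies on a path of $B$ with at most two edges, which starts with an irregular link and ends at a marked vertex. For a poor vertex, any non-spare colour of $A(v)$ supplies such a path; the other cases follow from the definitions. These paths, together with the dummies, have total weight at most $k^{11}\theta w$. Hence $\EE|Z_0|\leq k^{13}\theta w+m^{-90}$, and w.v.h.p. $|Z_0|\leq k^{13}\theta w+m^{0.002}$.

Finally, by Lemma~\ref{lem::sparse}(b), the weight $m(5\kappa/m)^j$ is valid for the event that the $j$ vertices of a configuration have a common colour in their sets $A(\cdot)$. The sum of $x_u$ over non-hubs is at most $\min\{2w,2\eps m\}$, and the sum of $1-x_u$ over hubs is at most $\kappa^{10}w$. So type (i) has at most $2\kappa^{-10}w|C|^2$ configurations with three vertices and $4\eps mw|C|^2$ with four. Type (ii) has at most $4\eps\kappa^{10}wm|C|$ configurations. Their total weight is at most $\kappa^{-6}w$, and each contributes at most $\kappa$ colours to $Z_1$. Now~\eqref{eq::count} and $w\geq1/(3m)$ complete the proof.
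\end{proof}

\subsection{The gain of a near-clique}

A \emph{saving} of $C$ is a pair of one of the following two kinds:
\begin{itemize}
\item $(c,\{v\})$, where $v\in C^1$, $c\in A(v)$, and $c=\phi(u)$ for a hub $u$ not adjacent to $v$;
\item $(c,\{v,v'\})$, where $vv'$ is a non-edge in $C^1$ and $c\in(A(v)\cap A(v'))\setminus\Phi$.
\end{itemize}
Let $X$ be the largest size of a family of savings with distinct colours and disjoint vertex sets. The \emph{gain} of $C$ is the integer
$$\gamma=\Delta+1-|C|+X-|\Phi|-2|Z|.$$
We will see that $C$ can tolerate deficiency $r+\gamma$, whereas a clique tolerates only $r$.

\begin{lemma} \label{lem::gain}
We have $\EE\gamma\geq0.7w$ and $\EE|\gamma|=O(w)$. If $C$ is narrow, then w.v.h.p. $|\gamma|\leq m^{0.02}$. If $C$ is wide, then w.v.h.p. $\gamma\geq w/2$.
\end{lemma}

\begin{proof}
Fix the initial data, and work first under $\mu$ or $\PP_0$. By Lemma~\ref{lem::smooth}, any bounded number of records of $C^1$ have joint density $1+o(1)$ with respect to $\mu$. Recall that $|\Phi|\leq2\kappa^{-10}m$.

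For each $c\in\Phi$, choose a hub $u$ of that colour. Look for a non-neighbour $v\in C^1$ of $u$ with $A(v)\cap\Phi=\{c\}$. Under $\mu$, at least $(1-x_u)m/6$ candidates succeed independently, each with probability between $\kappa/(2m)$ and $\kappa/m$. By the Bonferroni inequalities, under either measure the search fails with probability at most
$$e^{-\kappa(1-x_u)/12}+o(1)\leq x_u^2+o(1),$$
where we used $x_u\geq\kappa^{-10}$. The successful searches give disjoint savings.

There are $(1+o(1))(m-|\Phi|)\kappa^2/m^2$ savings of the second kind per non-edge of $C^1$, in expectation. Discard such a saving if $A(v)$ or $A(v')$ meets $\Phi$, or if it shares a vertex or its colour with another saving of the second kind. Each vertex has at most $2\eps m$ non-neighbours in $C$. So a union bound, involving at most four records at a time, shows that a given saving is discarded with conditional probability at most $5\kappa^{-9}+20\eps\kappa^2<1/3$. In expectation, at least $\kappa^2a/500\geq2a$ savings survive, and they can all be used together with those found above. As there are $O(w)$ hubs,~\eqref{eq::w} gives
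$$\EE\big(\Delta+1-|C|+X-|\Phi|\big)\geq s-a+2a-\sum_ux_u^2-o(w)=(1-o(1))w.$$
Also $\EE X=O(w)$, by counting hubs and savings of the second kind.

By~\eqref{eq::transfer}, the laws of $(X,|\Phi|)$ under $\PP$ and $\PP_0$ are within $m^{-19}$ in total variation. Both estimates therefore hold under $\PP$. Given the initial data, Talagrand's inequality applies to $X$ under $\mu$, since one record affects at most one member of a disjoint family. So w.v.h.p. $X$ is within $O((w+m^{0.01})^{2/3})$ of its conditional $\mu$-mean. All claims now follow from Lemma~\ref{lem::loss}.
\end{proof}

\subsection{Completing the colouring}

\begin{lemma} \label{lem::colour}
Draw the records from $\nu$, and then change the coins of any vertices outside $R$ in any way. Suppose that, for each near-clique, w.v.h.p. the resulting lists satisfy $D_C\leq r+\gamma_C$. Then $G$ has a proper partial $L$-colouring in which the expected number of uncoloured vertices is at most $nqm^{-20}$.
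\end{lemma}

\begin{proof}
Call $C$ \emph{good} if it satisfies Lemma~\ref{lem::typical}(a)--(c), $|Z_0|\leq k^{14}\theta m$ and $D\leq r+\gamma$. Each near-clique is good w.v.h.p.; the vertices of the others will be left uncoloured. For good $C$, let $U_C$ maximise $|U|-|S(U)\setminus Z_0|$ over sets $U\subseteq C$ of at most $0.99m$ non-seeds, where $S(U)=\bigcup_{v\in U}S(v)$. Then $S(U_C)$ lies in a set of $|U_C|+|Z_0|$ colours. Applying Lemma~\ref{lem::typical}(c) to this set shows that $|U_C|\leq k^{14}\theta m$.

\medskip\noindent\emph{Step 1: the exceptional vertices.}
Let $W$ consist of the active vertices and the sets $U_C$. Put $L^*(v)=L(v)$ for seeds and $L^*(v)=S(v)$ for the other vertices of $W$. Obtain $G'$ from $G[W]$ by joining any two vertices of the same near-clique, unless both lie in $R$. Discard the vertices linked to more than $k^8\theta m$ active vertices. Then discard all vertices of all minimal non-$L^*$-colourable sets in what remains of $G'$. The rest has a proper $L^*$-colouring $\psi$. Discarded vertices will be left uncoloured.

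We bound the probability that a given vertex lies in such a minimal set $U$, with $u=|U|$. By minimality, $U$ is connected in $B$, and for $v\in U$, every colour of $L^*(v)$ occurs in the list $L^*$ of a $G'$-neighbour in $U$.

If $u\leq\log^2m$, then $U$ is a knot. So $G'[U]=G[U]$, and its lists are the original lists $L$. We have $|L(U)|<u$, by the following argument from~\cite{Kie,RS}. Let $U'\subseteq U$ maximise $|U'|-|L(U')|$. By Hall's theorem the maximum is positive, and $U\setminus U'$ has distinct representatives outside $L(U')$. Minimality then forces $U'=U$. As there is no monochromatic $K_{k+1}$, it follows that $u\geq k+2$. By Lemma~\ref{lem::resample}, the probability of this case is at most
\begin{equation} \label{eq::small}
\sum_{u=k+2}^{\log^2m}(e\Delta)^{u-1}5^um^{u-1}(u/m)^{ku}=O(q\Delta m^{1-k}).
\end{equation}
Here the ratio of consecutive terms is $O(m^{2-k}\log^{2k}m)=o(1)$.

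Now let $u>\log^2m$. Let $H$ consist of the links in $U$ which have an active end or lie inside a near-clique. Adjacent dense vertices of different near-cliques have disjoint spare sets. So every vertex of $U$ shares at least $\kappa/2$ entries with its $H$-neighbours. The average degree of $H$ is at most $k^{15}\theta m$, and hence at most $u/(k+1)$ vertices have $H$-degree above $m/k^4$.

By a random choice, there is $U_1\subseteq U$ such that at least $\kappa u/8$ entries of vertices in $U\setminus U_1$ are shared with $H$-neighbours in $U_1$. Fix a spanning tree of $B[U]$, and a pair of equal entries for each of its edges. At least $10u$ of the shared entries are not used by the tree and belong to vertices of $H$-degree at most $m/k^4$. If $U_1$ is exposed first, each of these has probability at most $2k^{-3}$ of being shared. We take a union bound over the tree, the set of active vertices in $U$ (which determines $H$), the set $U_1$, and the positions of the entries. By Lemma~\ref{lem::resample}, the probability for a given $u$ is at most
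$$(ekm)^{u-1}\,4^u\,(k+1)^{2u}\,k^{10u}\cdot5^u\,(m-k)^{-(u-1)}\,(2k^{-3})^{10u}\leq2^{-u}.$$
These events do not involve the coins, and their total probability is $\negl$. Thus a given vertex is discarded, or lies in a near-clique which is not good, with probability at most $qm^{-20}$. We colour all other vertices.

\medskip\noindent\emph{Step 2: separating the near-cliques.}
Active vertices keep their colours under $\psi$, and the other sparse vertices keep their colours under $\phi$. For dense $v$, call $c\in L(v)$ \emph{open} at $v$ if $v$ is untainted and one of the following holds:
\begin{itemize}
\item $c\in A(v)$, and $c\notin A(u)$ for every external neighbour $u$;
\item $c\notin L^+(u)$ for every external neighbour $u$.
\end{itemize}
Each dense non-seed will receive an open colour or, if it lies in some $U_C$, possibly its colour under $\psi$.

No conflict can then arise except inside a near-clique. Indeed, $\psi$ and the retained part of $\phi$ are compatible, by the definitions of active vertices and spare colours. Suppose that $v$ takes an open colour, and let $u$ be an external neighbour. If $u$ is active, then it shares no entry with $v$. Otherwise the colour of $u$ lies in $A(u)$ or outside $L^+(v)$. In each case the two colours differ.

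\medskip\noindent\emph{Step 3: colouring a good near-clique.}
Take a family of $X$ savings with distinct colours and disjoint vertex sets, and drop those whose colour lies in $Z$. Give the vertices of each remaining saving its colour. This colour is open at them, since it is not in $Z$, and no seed of $C$ has it. Let $C'$ consist of the other non-seeds of $C$. Let $Q$ be the set of colours which are not in $\Phi$ and are not used on these savings or on seeds of $C$. Then
\begin{equation} \label{eq::room}
|Q|-|C'|\geq m-|C|+(X-|Z|)-|\Phi|=r+\gamma+|Z|\geq D+|Z|.
\end{equation}
We want to give the undiscarded vertices of $C'$ distinct colours from $Q$, as permitted in Step 2. Suppose that this is impossible, and let $J$ be a minimal set of these vertices which violates Hall's condition.

Assume first that $|J|\leq0.98m$. The colouring $\psi$ gives $J\cap U_C$ distinct colours in $S(U_C)\cap Q$. By the choice of $U_C$, the set $J\setminus U_C$ has at least $|J\setminus U_C|$ spare colours outside $Z_0\cup S(U_C)$. These are open and lie in $Q$. So $J$ satisfies Hall's condition, a contradiction.

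Hence $|J|>0.98m$. For $T\subseteq Q$, let $\partial'T$ be the set of vertices of $C'$ at which some colour of $T$ is open. Exactly $|J|-1$ colours of $Q$ are permitted on $J$, and no other colour of $Q$ is open at a vertex of $J$. By~\eqref{eq::room}, there is therefore a set $T\subseteq Q\setminus Z$ with
$$|T|\leq0.03m\qquad\text{and}\qquad|T|-|\partial'T|>D.$$
Choose $T$ minimal. For $c\in T$, every $v\in C^0$ with $c\in A(v)$ is untainted and lies in $C'$. Since $c\notin\Phi\cup Z_1$, the colour $c$ is open at all but at most one of these vertices. If $|T|\geq\theta m$, then Lemma~\ref{lem::typical}(b) would give $|\partial'T|\geq|T|$. So $|T|<\theta m$. If some $c\in T$ had two private vertices, then it would be open at one of them, and $T\setminus\{c\}$ would contradict minimality. Thus $T$ is weak, and $T\subseteq T_0$.

Every $v\in\partial T$ has an entry in $T_0$, and is untainted because $T\cap Z_0=\emptyset$. So it is neither a dummy nor a seed, and it has no dangerous irregular link. It therefore belongs to no saving, and all its colours are open. Hence $\partial T\subseteq\partial'T$ and $|T|-|\partial T|>D$, contrary to the definition of $D$.
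\end{proof}

\subsection{The cost of conditioning}

\begin{proof}[Proof of Theorem~\ref{th::exact}]
We first estimate $\KL(\nu\|\mu)$. Every neighbourhood spans a non-edge, so each vertex lies in at most $\binom\Delta k-\binom{\Delta-2}{k-2}\leq(1-2m^{-2})\binom\Delta k$ copies of $K_{k+1}$. Under $\rho$, a given copy is monochromatic with probability at most $e^{(k+1)\lambda}\binom mk^{-k}$. Its contribution to $\sum_b\EE_\nu h_b$ is at most $(1+m^{-20})^k$ times this. Also $q(e^{(k+1)\lambda}-1)\leq q(k+1)\lambda m^{k+1}\leq\lambda m^{-10}$. So~\eqref{eq::density} gives
\begin{equation} \label{eq::KL1}
\KL(\nu\|\mu)\leq\sum_C\lambda_{r_C}+(1-m^{-2})nq+n\lambda m^{-10}.
\end{equation}

By Lemma~\ref{lem::gain}, a wide near-clique w.v.h.p. satisfies $D\leq r+\gamma$ already. For a narrow one, let $N$ be the number of switches outside $R$, and let $Y$ be the number of these showing heads. If $|T_0|\leq\theta m$, then $D=D_0-Y$, where $D_0$ does not depend on these $N$ coins. Call a narrow near-clique \emph{adjustable} if
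$$|T_0|\leq\theta m,\qquad N\geq e^{-3k}m,\qquad|\gamma|\leq m^{0.02},\qquad D_0-r\leq N/2+N^{0.6}.$$
This property does not depend on these coins either. It holds w.v.h.p., by $D\leq r$ and Lemmas~\ref{lem::typical},~\ref{lem::knots} and~\ref{lem::gain}.

Let $\mathcal F$ contain all information except these coins in the adjustable near-cliques. Obtain $\nu'$ from $\nu$ by keeping $\mathcal F$ and tossing the hidden coins afresh, conditioned on $D_C\leq r+\gamma_C$ for each adjustable $C$. Lemma~\ref{lem::colour} applies to $\nu'$. Write $F_C(j)=\mu(D_C\leq j\mid\mathcal F)$. Given $\mathcal F$, the measure $\nu$ is supported on outcomes with $D_C\leq r$ for all adjustable $C$. Its conditional relative entropy is thus at least $-\sum\log F_C(r)$, while that of $\nu'$ equals $-\sum\log F_C(r+\gamma_C)$. By the chain rule,
\begin{equation} \label{eq::KL2}
\KL(\nu'\|\mu)\leq\KL(\nu\|\mu)-\sum_C\sigma_C,\qquad\sigma_C:=\EE_\nu\Big[\mathbf 1_{\{C\text{ adjustable}\}}\log\frac{F_C(r+\gamma_C)}{F_C(r)}\Big].
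\end{equation}

For adjustable $C$, put $y=D_0-r$ and $z=\mu(D=r\mid\mathcal F)/F_C(r)$. If $y\geq N/2-N^{0.6}$, then~\eqref{eq::bin} gives $z=O(m^{-0.1})$ and $F_C(r+\gamma)/F_C(r)=1+(1+o(1))\gamma z$. Otherwise both $z$ and the logarithm of this ratio are $\negl$ in absolute value. In both cases,
$$\log\frac{F_C(r+\gamma)}{F_C(r)}=(1+o(1))\gamma z\pm\negl.$$
A monochromatic $K_{k+1}$ is a knot, so the hidden coins cannot create one. Those of $C$ affect only $O(m^2)$ factors of~\eqref{eq::density}. Hence $\nu(D=r\mid\mathcal F)=(1+o(1))z$, and so
$$\sigma_C=\EE_\nu\big[\mathbf 1_{\{D=r\}}(\gamma+o(|\gamma|))\big]\pm\negl$$
for every narrow $C$. If $g_r\geq m^{-3k^2}$, we apply~\eqref{eq::boundary} and Lemma~\ref{lem::gain}, the latter conditioned on $D=r$. If $g_r<m^{-3k^2}$, then both $|\sigma_C|$ and $wg_r/\pi_r$ are $O(m^{-2k^2})$. In either case, Lemma~\ref{lem::rates} yields
$$\sigma_C\geq\frac w2\cdot\frac{g_r}{\pi_r}-O(m^{-2k^2})\geq\frac{kw\lambda}{2m}-O(m^{-2k^2}).$$
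For wide $C$ we have $\sigma_C=0$, and Lemma~\ref{lem::rates} gives $\lambda_{r_C}\leq\lambda/(1+kw/(3m))+\negl$. So every near-clique satisfies
$$\lambda_{r_C}-\sigma_C\leq\lambda\Big(1-\min\Big\{\frac{kw}{6m},\frac12\Big\}\Big)+O(m^{-2k^2})\leq(1-m^{-2})\frac{\lambda|C|}{\Delta+1}+O(m^{-2k^2}).$$
The last step holds because, by~\eqref{eq::w}, $1-|C|/(\Delta+1)\leq\min\{4w/(\eps m),2\eps\}$ and $w\geq1/(3m)$.

We now combine~\eqref{eq::KL1} and~\eqref{eq::KL2}, and apply Lemma~\ref{lem::fano} to $\nu'$ with $\beta=qm^{-20}$. This gives
\begin{align*}
-\log P(G)&\leq(1-m^{-2})\,n\Big(\frac\lambda{\Delta+1}+q\Big)+n(\lambda+q)m^{-10}\\
&<(1-m^{-10})\,n\Big(\frac\lambda{\Delta+1}+q\Big)\leq-\frac n{\Delta+1}\log p,
\end{align*}
where the last inequality is Lemma~\ref{lem::rates}. This is the required strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::iff}]
One direction is trivial. For the other, suppose that $p^{\lfloor n/(\Delta+1)\rfloor}\to1$. Then $p\to1$ and $p^{n/(\Delta+1)}\to1$. For those large $n$ with $m\geq m_0$, apply Theorem~\ref{th::exact}. For $m<m_0$, the probability $p$ takes finitely many values, so $p=1$ once $n$ is large. This forces $\Delta<k$, and greedy colouring succeeds.
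\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::small}]
Make the same reduction to regular graphs. Draw the lists one at a time, each conditioned on not completing a monochromatic $K_{k+1}$. Each excluded event has probability at most $h=\Delta/\binom mk$. As in~\eqref{eq::KL1}, the relative entropy is at most $(1+O(h))(1-\Delta^{-2})nq$.

Consider the edges of $G$ whose ends have intersecting lists. As in~\cite{HK}, a given vertex lies in a tree of $t$ such edges with probability at most $(1+2h)^{t+1}(e\Delta k^2/m)^t$. This is $\negl$ for $t=\log^2m$. Smaller minimal non-colourable sets are covered by~\eqref{eq::small}, which is valid for all $k\geq3$. Lemma~\ref{lem::fano} thus gives
$$-\log P(G)\leq\big(1-\Delta^{-2}+O(\Delta m^{1-k}\log m)\big)nq.$$
On the other hand, $K_{\Delta+1}$ has exactly one monochromatic $K_{k+1}$ with probability $(1-O(h))(\Delta+1)q$, and this is a lower bound for $-\log p$. The relative errors are $o(1)$ for $k\geq3$, and $o(\Delta^{-2})$ for $k\geq5$.
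\end{proof}

\section{Estimating the deficiency} \label{sec::clique}

It remains to prove the lemmas of Section~\ref{sec::def}. All probabilities here refer to $\mu$. Call a set attaining the maximum in the definition of $D$ a \emph{maximiser}. Removing a colour with a private vertex from $T$ does not decrease $|T|-|\partial T|$. Since a weak set is allowed one private vertex per colour, it follows that
\begin{equation} \label{eq::min}
\text{every minimal maximiser for $\hat C$, or for $\hat C$ with one vertex deleted, lies in $T_0$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem::typical}]
If $|T_0|\leq\theta m$, then~\eqref{eq::min} gives $D=\max_{T\subseteq T_0}(|T|-|\partial T|)$. For a switch $v$, the colour $\ell_k(v)$ contributes $1$ to this expression on tails and $0$ on heads, whatever the rest of $T$ is. This proves the first assertion.

There are at most $(e/\theta)^t$ sets of $t\geq\theta m$ colours. If $\theta m<|T|\leq2\theta m$, then the number of private vertices is binomial with mean at least $\kappa|T|/6$. It is at most $2|T|$ with probability at most $e^{-\kappa|T|/20}$. So w.v.h.p. no such $T$ is weak, even after $\theta m$ deletions. A union of weak sets is weak, so adding the weak sets of size at most $\theta m$ one at a time proves (a).

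If (b) fails for a set of size $t$, then some $2t$ vertices of $C^0$ include all those $v\in C^0$ for which $A(v)$ meets it. At least $0.13m$ vertices remain. The probability is therefore at most $(e/\theta)^{3t}e^{-0.13\kappa t}$, and (b) follows by summing over $t$.

For (c), let $|T|=ym$ with $y\leq0.995$. By the Chernoff bound, $|A(v)\cap T|\geq0.999\kappa$ has probability at most $y^{c\kappa}$, for an absolute constant $c>0$. The union bound over sets of this size and sets of $ym/2$ vertices is at most $(4e/y)^{2ym}y^{c\kappa ym/2}=e^{-\Omega(m)}$.

For (d), expose $C^0$, which determines $T_0$. W.v.h.p. $(e^{-(k+1)/5}+o(1))m$ colours are entries of no vertex of $C^0$. All of them lie in $T_0$. Given this and (a), each of the at least $0.3m$ other vertices is a switch with probability at least $e^{-(k+1)}/2$. The bounded differences inequality, followed by the Chernoff bound for the coins, gives (d).
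\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::smooth}]
Let $U$ be the set of vertices with prescribed records. As $D$ does not depend on the choice of $C^0$, we may assume that $U\cap C^0=\emptyset$. Draw all records from $\mu$, and let $D'$ be the deficiency after overwriting those of $U$. All but $(k+2)|U|$ switches lie outside $U$ and remain switches. Condition on everything except the coins of these common switches. By Lemma~\ref{lem::typical}, w.v.h.p. we then have $D=D_0-Y$ and $D'=D_0'-Y$, where $|D_0-D_0'|\leq|U|$ and $Y\sim\mathrm{Bin}(N,1/2)$ with $N=\Theta(m)$. Apply~\eqref{eq::bin} and take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::rates}]
Let $j\geq r$ and $E=\{D\leq j\}$. Han's inequality for relative entropy (see~\cite{BLM}, Chapter 4), applied to $\mu(\cdot\mid E)$, states that
$$\lambda_j\leq\sum_{v\in\hat C}\EE\big[-\log\mu(E\mid\text{the records of }\hat C\setminus\{v\})\ \big|\ E\big].$$
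Each logarithm is $O(\log m)$ and $\mu(E)\geq1/m$, so we may ignore events of probability $\negl$. We may thus assume that $|T_0|\leq\theta m$, and that at least $e^{-2k}m$ colours are \emph{unused}, that is, entries of no vertex. We may also assume that $|\partial T_0|\leq2k\theta m$, by the Chernoff bound and a union bound over all sets of $\theta m$ colours.

The term of $v$ vanishes unless $D=j$ and deleting $v$ raises the deficiency to $j+1$. In that case $v\in\partial T_0$, by~\eqref{eq::min}. Moreover, a minimal maximiser for $\hat C\setminus\{v\}$ contains every unused colour, since otherwise it could be improved within $T_0$. Hence so does every maximiser. Any record for $v$ whose first entry is unused therefore restores $E$, and the logarithm is at most $2k$ in absolute value. We conclude that $\lambda_j\leq4k^2\theta m\,g_j/\pi_j+\negl$, and so
$$\frac{g_j}{\pi_j}\geq\frac{k\lambda_j}m-\negl.$$
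For $j=r$, this is the first claim. For $r<j\leq r+h$, it gives $\lambda_{j-1}-\lambda_j\geq g_j/\pi_j\geq k\lambda_{r+h}/m-\negl$. Summing over $j$ proves the second claim.

If $\lambda\geq m^{-50}$, then the last claim follows from $-\log p\geq\lambda$ and $(\Delta+1)q\leq m^{-70}$. Suppose that $\lambda<m^{-50}$. The expected number of monochromatic copies of $K_{k+1}$ in $K_{\Delta+1}$ is $(\Delta+1)q$. Given that one copy is monochromatic, another one exists with probability at most $\Delta/\binom mk+(\Delta+1)q$. Under the same conditioning, $D>r$ has probability at most $2\lambda+\negl$, by Lemma~\ref{lem::smooth}. Hence
$$p\leq e^{-\lambda}-(1-m^{-20})(\Delta+1)q\leq\exp\big(-\lambda-(1-m^{-20})(\Delta+1)q\big).$$
For $\Delta\leq m/2$, the same argument applies with the event $D>r$ omitted.
\end{proof}

\end{document}
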